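# Foundation Model Openness with Continuous License Fees: When the Openness Trap Disappears and What Restores It

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu, Wang, Chen, and Xie (2025) show that requiring a foundation model developer to open its model can lower welfare, an outcome they call the *openness trap*. Their analysis allows only two license fees, fixes the entrant's fee, bounds the strength of learning, and assumes a myopic deployer. We solve their model with all nonnegative fees available, for every learning strength, and with an entrant that either has a fixed fee or competes in price. First, the equilibrium has four regimes. As learning strengthens, openness drops from its maximum to zero, rises continuously, and returns to its maximum. Second, the trap disappears. For all parameter values, every binding openness requirement strictly raises adaptation in both periods, deployer profit, consumer surplus, and welfare. The best requirement can nevertheless be partial. Third, this conclusion is sharp in two directions. A trap returns for some parameters if the entrant's fee is positive and the incumbent cannot undercut it. It also returns if the deployer puts any positive weight on its future profit.

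## 1. Introduction

A developer that discloses weights, tools, and documentation helps downstream firms adapt its model. Those resources also help them move to a rival later. Experience with the original model works in the opposite direction, because it makes staying cheaper. An openness requirement changes this balance, and the developer can respond by changing its price.

Xu, Wang, Chen, and Xie (2025), hereafter XWCX, study this response in a two-period game among an incumbent developer, a deployer, and an entrant. Their Proposition 1 identifies three equilibrium strategies and shows that openness can fall and then rise with the learning rate $k$. Their Proposition 2 characterizes when a full-openness mandate lowers welfare. Both results assume that the incumbent chooses between two fees $w_L$ and $w_H$, that the entrant charges $w_L$, and that $k$ lies below a bound $K_{\max}$. The deployer also ignores the future value of its experience. XWCX list continuous fees and forward-looking adaptation among the open generalizations. We address them through three questions.

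**First**, *what is the equilibrium when fees are continuous and learning can have any strength?* Under XWCX's assumptions, a retained deployer always pays $w_L$. With continuous fees, the incumbent can charge more for each increase in its advantage, which gives it an additional reason to withhold resources.

**Second**, *can an openness requirement still lower welfare, and which requirement is best?* We consider every minimum level of openness, including the full mandate.

**Third**, *which assumptions determine the answer?* We examine minimum fees and deployer foresight.

The answers are as follows. **First**, the non-monotonicity of openness survives in a stronger form (Proposition 1). When retaining the deployer first becomes worthwhile, the incumbent closes its model completely. It reopens gradually as learning strengthens and reaches full openness at a finite learning rate. With a price-setting entrant, all four regimes always occur.

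**Second**, no openness requirement lowers welfare relative to the unregulated equilibrium (Proposition 2). This result needs no parameter restriction. A requirement can still cause the incumbent to abandon the deployer and raise its first-period fee. Whenever that happens, however, the unregulated model would have been so closed that adaptation rises despite the higher fee. The best requirement is either full openness or the highest level that preserves retention (Proposition 3).

**Third**, one might hope that this result holds for every sufficiently rich fee menu and every degree of foresight. Both statements are false. Under an explicit condition, every menu whose lowest fee equals the entrant's positive fee produces a trap (Proposition 4). Every positive degree of foresight produces a trap for some parameters, under either form of entrant conduct (Propositions 5 and 6).

Section 2 discusses related work, and Section 3 states the model. Section 4 derives the equilibrium and the effects of regulation. Sections 5 and 6 study minimum fees and foresight, and Section 7 concludes. Appendix A varies the strength of the spillover. Appendix B contains all proofs.

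## 2. Literature Review

The technology, the timing, and the terms *Harvest* and *openness trap* are due to XWCX. Their results concern a two-fee menu, and ours do not contradict them. Several of our existence proofs adapt an argument from their spillover extension, which compares outcomes near a point where unregulated openness is almost full. We know of no earlier solution of their game with continuous fees, a price-setting entrant, or a forward-looking deployer.

Other work studies policy toward foundation models through different mechanisms. Qiu et al. (2025) analyze a regulator's choice of an open-source threshold. Qian et al. (2026) consider downstream competition policy and compute subsidies, and Huang et al. (2026) study price competition under compute limits. Jamison and Yu (2026) measure current and forward-looking incentives for openness. Gurkan and de Véricourt (2022) and Tong and Manea (2026) examine learning from deployment data.

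Low early prices followed by the exploitation of an acquired advantage are familiar from research on learning by doing and switching costs (Cabral and Riordan 1994, Farrell and Klemperer 2007). Hagiu and Wright (2023) study data sharing under dynamic price competition and show that it can weaken the incentive to price aggressively. In the present model, disclosure also raises current demand for the discloser's own service. We show that this benefit always prevails when fees are continuous and the deployer is myopic.

Lewis and Yildirim (2002) and Sweeting et al. (2022) show that forward-looking buyers act to preserve competition among suppliers that learn. Like the latter, we index foresight by a weight on future surplus. The strategy in Section 6.2, in which the incumbent extracts an entrant's rent through the buyer, is related to Aghion and Bolton (1987).

## 3. Model Setup

### 3.1 Players and Timing

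The primitives are $\theta,c,\bar\eta>0$ and $k\ge0$. In period 1, the incumbent sets a per-unit fee $w_1$ and openness $\eta_1\in[0,\bar\eta]$, and the deployer chooses effort $Q_1\ge0$. In period 2, the incumbent offers $(w_2,\eta_2)$ and the entrant offers $(\tilde w_2,\tilde\eta_2)$, with openness at most $\bar\eta$. The deployer selects one model and chooses $Q_2\ge 0$.

Usage equals effort. Effort $Q$ at fee $w$ yields supplier revenue $wQ$, consumer surplus $Q^2/2$, and deployer profit $(\theta-w)Q-cQ^2/D$. The *efficiency* $D$ is

$$D_1=1+\eta_1,\qquad D_{2I}=(1+kQ_1)(1+\eta_2),\qquad D_{2E}=(1+\eta_1)(1+\tilde\eta_2)$$

in period 1, in period 2 with the incumbent, and in period 2 with the entrant, respectively. The incumbent maximizes total revenue. Welfare is the sum of all profits and consumer surplus over both periods. These elements are as in XWCX.

### 3.2 Fees, Entrant Conduct, and Foresight

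The incumbent may choose any nonnegative fee in each period. A **passive** entrant offers full openness at a fixed fee $v\in[0,\theta/2]$. A **strategic** entrant chooses its openness and a nonnegative fee simultaneously with the incumbent.

In period 1, the deployer maximizes current profit plus $\delta\in[0,1]$ times period-2 profit. Sections 4 and 5 keep XWCX's myopic deployer, $\delta=0$.

We study pure-strategy subgame-perfect equilibria with the following tie-breaking rules.

- An indifferent deployer stays with the incumbent, unless the entrant is strategic and $\eta_1>kQ_1$. It chooses the largest optimal effort.
- An indifferent incumbent serves the deployer in period 2. In period 1, it prefers the offer with the larger period-2 revenue.

### 3.3 Normalization and Welfare

Measure effort in units of $\theta/(2c)$ and money in units of $\theta^2/(2c)$. Define

$$x=1+\eta_1,\quad H=1+\bar\eta,\quad \kappa=\frac{k\theta}{2c},\quad y=\frac{2cQ_1}{\theta},\quad L=1+\kappa y .$$

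The deployer's *margins* with the incumbent are $p=1-w_1/\theta$ and $q=1-w_2/\theta$. Let $b=1-v/\theta$ for a passive entrant and $b=1$ for a strategic entrant, and write $G=Hb^2$.

A deployer that maximizes current profit at efficiency $D$ and margin $q\in[0,1]$ exerts effort $Dq$, earns $Dq^2/2$, and pays $Dq(1-q)$. A period with efficiency $D$ and effort $z$ yields welfare

$$\omega(D,z)=\Big(z-\frac{z^2}{2D}\Big)+\frac{z^2}{4c}.$$

The first term is industry profit, and the second is consumer surplus. We repeatedly use the following consequence.

**(M)** If $D\le D'$ and $0\le z\le z'\le D'$, then both terms are weakly higher at $(D',z')$ than at $(D,z)$. Both are strictly higher if $z<z'$.

## 4. Equilibrium Analysis with Continuous Fees

### 4.1 Period 2: Limit Pricing

The incumbent enters period 2 with learning factor $L$, and the entrant enters with spillover factor $x$.

**Lemma 1.**

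(a) **Retention.** *The incumbent retains the deployer if and only if $L\ge b^2x$. The margin is then $q=\max\{1/2,\,b\sqrt{x/L}\}$, and the incumbent's period-2 revenue is*

$$R(x,L)=\begin{cases}H\big(b\sqrt{xL}-b^2x\big),&L\le4b^2x,\\ HL/4,&L\ge4b^2x.\end{cases}$$

(b) **Switching.** *Otherwise the entrant serves the deployer at efficiency $Hx$. The margin is $\tilde q=b$ if the entrant is passive and $\tilde q=\max\{1/2,\sqrt{L/x}\}$ if it is strategic. In both cases $x\tilde q^2\ge L$.*

Retention revenue falls continuously to zero as the incumbent's advantage disappears. Under XWCX's menu with $w_L>0$, it jumps to zero from a positive level.

### 4.2 Period 1: Fee and Openness

Extend the formulas for $q$ and $R$ to all $x,L>0$, so that $R<0$ exactly when retention is infeasible. A myopic deployer chooses $y=xp$ for $p\in[0,1]$, and a negative margin has the same effect as $p=0$. First-period revenue is therefore $y-y^2/x$. For $x>0$, define

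$$F(x,y)=y-\frac{y^2}{x}+R(x,1+\kappa y),\qquad V(x)=\max_{0\le y\le x}F(x,y).$$

The incumbent's profit is $\max\{y-y^2/x,\,F(x,y)\}$. The first expression has maximum $H/4$, attained only at $(x,y)=(H,H/2)$. This is the **Harvest** offer: full openness at the fee $\theta/2$.

Let $V^*=\max_{x\in[1,H]}V(x)$. If $V^*<H/4$, the incumbent harvests and loses the deployer. Otherwise it chooses a maximizer $x^*$ of $V$, where necessarily $R\ge0$, and retains the deployer.

**Lemma 2.** *For each $x>0$, $F(x,\cdot)$ has a unique maximizer. Let $p(x)$ and $q(x)$ be the associated margins.*

(a) **Fees.** *We have $p(x)=\min\{1,\ 1/2+H\kappa q(x)/4\}$. Both margins are nondecreasing in $x$. In $\kappa$, $p(x)$ is nondecreasing and $q(x)$ is nonincreasing.*

(b) **Return to openness.** *$F$ and $V$ are concave and continuously differentiable, and*

$$xV'(x)=V(x)-\frac{Hq(x)}{2}.\tag{1}$$

*Both $V(x)$ and $V'(x)$ are continuous and strictly increasing in $\kappa$.*

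(c) **Single peak.** *If $V(x)\le H/4$, then $V'(x)<0$. If $V'(x)\le 0$, then $q(x)>1/2$. Moreover, $V'$ has at most one zero.*

Let $\kappa_1,\kappa_2,\kappa_3,\kappa_M$ be the smallest values of $\kappa\ge0$ at which, respectively,

$$V(1)\ge H/4,\qquad V'(1)\ge0,\qquad V'(H)\ge0,\qquad V(H)\ge H/4 .$$

The first three thresholds describe the unregulated equilibrium. The fourth determines whether the incumbent retains the deployer under a full mandate.

**Proposition 1.** *For either entrant conduct, $0\le\kappa_1\le\kappa_2\le\kappa_3<b^2$ and $\kappa_1\le\kappa_M\le\kappa_3$. For every $\kappa\ge0$, the equilibrium outcome is as follows.*

(a) **Harvest.** *If $\kappa<\kappa_1$, then $\eta_1=\bar\eta$, $w_1=\theta/2$, and the deployer switches.*

(b) **Close.** *If $\kappa_1\le\kappa<\kappa_2$, then $\eta_1=0$.*

(c) **Reopen.** *If $\kappa_2\le\kappa<\kappa_3$, then $x^*\in[1,H)$ is the unique solution of $V(x)=Hq(x)/2$. It is continuous and strictly increasing in $\kappa$.*

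(d) **Open.** *If $\kappa\ge\kappa_3$, then $\eta_1=\bar\eta$.*

*In (b)–(d), the deployer stays, and the margins are $p(x^*)$ and $q(x^*)$. The Harvest region is nonempty if and only if $H(2b-1)^2>1$, in which case all four regions have positive length. Openness is restricted for some $\kappa$ if and only if $G>(3+\sqrt5)/8$. Both conditions always hold with a strategic entrant.*

Identity (1) explains the complete closure. At an interior optimum, the incumbent earns $Hq/2$, which strictly exceeds Harvest profit. An incumbent that barely prefers retention must therefore be at the corner $\eta_1=0$.

### 4.3 Openness Requirements and the Absence of a Trap

An *openness floor* $\underline x\in[1,H]$ requires $x\ge\underline x$. The full mandate is $\underline x=H$. A floor *binds* if the unregulated choice violates it.

**Proposition 2.** *Fix any $\theta,c,\bar\eta>0$ and $k\ge0$. Let the entrant be strategic, or passive with any $v\in[0,\theta/2]$. A floor that does not bind leaves the outcome unchanged. A binding floor strictly raises $Q_1$, $Q_2$, deployer profit, industry profit, consumer surplus, and welfare.*

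If the regulated incumbent still retains the deployer, Lemma 2(a) shows that both fees weakly fall. The harder case is the one behind XWCX's trap, in which regulation induces Harvest and a higher first-period fee. The next lemma resolves it.

**Lemma 3.** *If $V(H)<H/4\le V^*$, then unregulated first-period effort is strictly below Harvest effort: $y^*<H/2$.*

Table 1 uses XWCX's calibration and a learning rate inside their trap region. At this calibration, $\kappa_1$, $\kappa_M$, $\kappa_2$, and $\kappa_3$ correspond to $k\approx0.098$, $0.240$, $0.262$, and $0.312$. The numerical illustrations in this paper are not used in the proofs.

**Table 1. Effect of the Full Mandate** ($\theta=5$, $c=1$, $\bar\eta=1.5$, $v=0.5$, $k=0.26$; original units)

| Available fees | Policy | $\eta_1$ | $w_1$ | Period-2 supplier and fee | Welfare |
|---|---|---|---|---|---|
| $\{0.5,\,2.5\}$ | None | 1.41 | 0.50 | Incumbent, 0.50 | 158.7 |
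| $\{0.5,\,2.5\}$ | Mandate | 1.50 | 2.50 | Entrant, 0.50 | 154.2 |
| $[0,\infty)$ | None | 0 | 1.02 | Incumbent, 1.35 | 54.0 |
| $[0,\infty)$ | Mandate | 1.50 | 0.64 | Incumbent, 0.42 | 163.3 |

### 4.4 The Best Openness Requirement

Every binding floor improves on no regulation, but a stricter floor need not improve on a milder one.

**Proposition 3.**

(a) **Full openness.** *If $\kappa<\kappa_1$ or $\kappa\ge\kappa_M$, the full mandate maximizes welfare among all floors.*

(b) **Two candidates.** *If $\kappa_1\le\kappa<\kappa_M$, let $\hat x\in[x^*,H)$ be the unique solution there of $V(\hat x)=H/4$. Welfare strictly increases in the floor on $[x^*,\hat x]$ and equals Harvest welfare on $(\hat x,H]$. Hence $\hat x$ or $H$ is optimal.*

(c) **Partial openness.** *If $b=1$, then $\kappa_1<\kappa_M$, and $\hat x$ is strictly better than the full mandate for all $\kappa$ sufficiently close to and below $\kappa_M$.*

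## 5. The Effect of a Minimum License Fee

XWCX's menu has a gap between its two fees, and it prevents the incumbent from undercutting the entrant. To separate these features, let the entrant be passive with $0<v<\theta/2$. Call a compact set $\mathcal W\subseteq[v,\theta/2]$ a *menu* if it contains $v$ and at least one other fee. The incumbent now chooses both fees from $\mathcal W$. XWCX study $\mathcal W=\{w_L,w_H\}$ with $v=w_L$.

At fixed fees, retention profit increases with openness. For every menu and every $k$, the incumbent therefore either harvests at its highest fee or chooses two fees and the greatest openness at which they retain the deployer. Retention at full openness is feasible exactly when

$$\kappa\ge\kappa_0:=\frac{H-1}{bH},$$

which corresponds to the first component of XWCX's bound $K_{\max}$.

**Proposition 4.**

(a) **Arbitrary menus.** *Suppose*

$$\frac v\theta>\max\Big\{\frac1{2(1+H)},\ \frac1{1+H^2}\Big\}.\tag{2}$$

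*Then, for every menu, the full mandate strictly lowers welfare for all $\kappa$ sufficiently close to and below $\kappa_0$.*

(b) **The menu without gaps.** *Let $\mathcal W=[v,\theta/2]$, and let $\kappa_M^v$ be the smallest $\kappa$ at which the mandated incumbent retains the deployer. The set of $\kappa$ at which the full mandate lowers welfare is either empty or an interval with right endpoint $\kappa_M^v$. It is nonempty if and only if the limit of unregulated welfare as $\kappa\uparrow\kappa_M^v$ exceeds Harvest welfare.*

For every $v>0$, condition (2) holds when $\bar\eta$ is large. A positive minimum fee can therefore produce a trap without any gap in the menu.

The gap can matter as well. At XWCX's calibration, the limit in part (b) is about $57.3$, whereas Harvest welfare is about $154.2$. Allowing the fees between $0.5$ and $2.5$ thus removes their trap at every learning rate.

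## 6. The Effect of Forward-Looking Adaptation

We return to unrestricted nonnegative fees and let $\delta\in(0,1]$. Lemma 1 continues to describe period 2.

### 6.1 A Passive Entrant

Under limit pricing, the deployer earns exactly what the entrant offers. It gains from experience only when the incumbent's advantage is so large that the fee has reached the monopoly level $\theta/2$.

**Proposition 5.** *Let the entrant be passive and $\delta\in(0,1]$.*

(a) **Irrelevance of foresight.** *If $\kappa(1+\delta H\kappa/16)<4b^2-1$, the outcome under every floor is the same as for $\delta=0$. In particular, there is no trap.*

(b) **A trap under strong learning.** *Suppose $G>\frac14+\frac{4-\delta}{(2-\delta)^2}$, which holds for every $\delta$ if $G>13/4$. Let $\kappa_D>0$ solve $\kappa(1+\delta H\kappa/16)=4b^2-1/H$. For all $\kappa$ sufficiently close to and below $\kappa_D$, the full mandate strictly lowers $Q_1$, $Q_2$, industry profit, consumer surplus, and welfare.*

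At XWCX's calibration, part (a) covers $k\le0.70$ for every $\delta$, well beyond their $K_{\max}\approx0.267$.

In part (b), the incumbent charges nothing in period 1 and restricts openness slightly. This induces the deployer to invest heavily in its model. The mandate improves the deployer's outside option just enough to end that investment, and the fee cannot fall further.

### 6.2 A Strategic Entrant

Against a strategic entrant, experience also benefits a deployer that intends to switch, because it forces the entrant to charge less. The incumbent can collect this benefit through its first-period fee. Define

$$a=\frac{\delta H\kappa}{2},\qquad y_C=\min\Big\{\frac{H(1+a)}2,\ \frac{H-1}{\kappa}\Big\},\qquad C=y_C\Big(1+a-\frac{y_C}{H}\Big).$$

The **Leverage** offer sets $x=H$ and $p=y_C/H-a$. As shown below, it induces effort $y_C$ and earns $C$ in period 1 and nothing in period 2. Let $W_C$ be its welfare. Let $W^*$ be the welfare of the retention outcome at $x^*$ from Section 4.

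**Proposition 6.** *Let the entrant be strategic and $\delta\in(0,1]$.*

(a) **Equilibrium and welfare.** *Suppose $\delta H\le4$ and $1/2\le\kappa\le1$. The unregulated incumbent implements the retention outcome at $x^*$ if $V^*\ge C$ and chooses Leverage otherwise. The full mandate lowers welfare if and only if $V(H)<C\le V^*$ and $W^*>W_C$.*

(b) **Existence of a trap.** *For every $\delta\in(0,1]$ and all $\theta,c>0$, these conditions hold on a nonempty open set of $(\bar\eta,k)$.*

For example, take $\delta=1$, $\theta=5$, $c=1$, $\bar\eta=1/3$, and $k=0.3$. Then $V(H)\approx0.510$, $C=14/27\approx0.519$, and $V^*\approx0.523$. The mandate raises $w_1$ from about $1.49$ to $5.83$ and lowers welfare from about $28.0$ to $26.2$. The deployer accepts a first-period loss because its experience drives the period-2 fee to zero.

## 7. Discussion and Conclusion

### 7.1 Summary of Key Findings

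XWCX's two central results respond differently to continuous pricing. The fall and subsequent rise of openness persists and becomes more pronounced. The openness trap disappears for every parameter value and every floor. A positive minimum fee or a forward-looking deployer can restore it.

### 7.2 Implications for Strategy and Policy

A fee increase after an openness requirement is not sufficient evidence of harm. In the baseline model, adaptation and welfare rise even when the requirement raises the fee. The traps constructed in our proofs share a different feature: the unregulated model is already almost fully open, and the remaining disclosure causes a discrete change in strategy. Proposition 3 shows that a floor just short of such a change can outperform the full mandate.

### 7.3 Scope and Future Research

Propositions 1–3 cover all parameter values, but they rely on XWCX's baseline functional forms. Appendix A shows that Proposition 2 does not extend to every spillover strength. For $\delta>0$, we disprove a general no-trap result and determine the welfare effect on the stated ranges, but we do not characterize every parameter value. Longer horizons, negative fees, integration, and subsidies are not examined.

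## References

Aghion, P., P. Bolton. 1987. Contracts as a barrier to entry. *American Economic Review* 77(3) 388–401.

Cabral, L., M. Riordan. 1994. The learning curve, market dominance, and predatory pricing. *Econometrica* 62(5) 1115–1140.

Dinkelbach, W. 1967. On nonlinear fractional programming. *Management Science* 13(7) 492–498.

Farrell, J., P. Klemperer. 2007. Coordination and lock-in: Competition with switching costs and network effects. *Handbook of Industrial Organization*, vol. 3. Elsevier.

Gurkan, H., F. de Véricourt. 2022. Contracting, pricing, and data collection under the AI flywheel effect. *Management Science* 68(12) 8791–8808.

Hagiu, A., J. Wright. 2023. Data-enabled learning, network effects, and competitive advantage. *RAND Journal of Economics* 54(4) 638–667.

Huang, D., S. Jiang, B. Wu, X. Xu. 2026. When money cannot buy compute: Model design, competition and subsidies in the LLM market. arXiv:2612.28958.

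Jamison, M., B. Yu. 2026. Competing for the future of AI: The economic incentives of open-source foundation models. Working paper, University of Florida.

Lewis, T., H. Yildirim. 2002. Managing dynamic competition. *American Economic Review* 92(4) 779–797.

Qian, S., A. Mehra, D. Liu. 2026. The economics of AI supply chain regulation. arXiv:2603.12630.

Qiu, T., B. Laufer, J. Kleinberg, H. Heidari. 2025. Modeling the economic impacts of AI openness regulation. *Advances in Neural Information Processing Systems* 38. arXiv:2507.14193.

Sweeting, A., D. Jia, S. Hui, X. Yao. 2022. Dynamic price competition, learning-by-doing, and strategic buyers. *American Economic Review* 112(4) 1311–1333.

Tong, Y., L.-A. Manea. 2026. Data sharing and competition in learning-by-deploying industries: Insights from robotics and beyond. arXiv:2607.00168.

Xu, F., X. Wang, W. Chen, K. Xie. 2025. The economics of AI foundation models: Openness, competition, and governance. arXiv:2510.15200, version of November 2026.

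## Appendix A. Extension: Weaker Public Spillovers

Following an extension in XWCX, let $D_{2E}=(1+\gamma\eta_1)(1+\tilde\eta_2)$, so that the baseline is $\gamma=1$. At their calibration, weakening the spillover removes the trap. With continuous fees, weakening it can create one.

**Proposition 7.** *Let $\delta=0$ and $b=1$, with all nonnegative fees available. For every $\gamma\in(1/2,\,9/17]$, the full mandate strictly lowers welfare for some $(\bar\eta,k)$.*

## Appendix B. Proofs of Statements

We use the maximum theorem throughout: a unique maximizer of a continuous function over a continuously varying compact set is continuous in the parameters.

**Proof of Lemma 1.** At a given fee, a developer's period-2 openness raises both its revenue and the deployer's profit. We may therefore take it to be $\bar\eta$.

A passive entrant offers the deployer $Hxb^2/2$. The incumbent then maximizes $HLq(1-q)$ subject to $Lq^2\ge b^2x$ and $q\le1$. This problem is feasible exactly when $L\ge b^2x$, and its solution is as stated.

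With a strategic entrant, each developer's best possible offer has a zero fee. These offers are worth $HL/2$ and $Hx/2$ to the deployer. In equilibrium, the selected developer must match its rival's best possible offer, since otherwise the rival could win at a small positive fee. Hence the developer with the larger of $L$ and $x$ is selected. It solves the preceding problem with $b=1$, with $L$ and $x$ exchanged if it is the entrant. That solution and a zero fee by the rival form an equilibrium.

In both cases, $x\tilde q^2\ge L$ follows from the formula for $\tilde q$. ∎

**Proof of Lemma 2.** Write $R=HL\,g(x/L)$, where $g(u)=1/4$ if $b\sqrt u\le1/2$ and $g(u)=b\sqrt u-b^2u$ otherwise. The function $g$ is concave and continuously differentiable. Thus $R$ is concave, continuously differentiable, and homogeneous of degree one, with $R_L=Hq/2$. The function $y-y^2/x$ is concave, homogeneous of degree one, and strictly concave in $y$. Hence $F$ and $V$ are concave, and the maximizer in $y$ is unique.

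*Part (a).* At $y=xp$,

$$F_y=1-2p+\frac{H\kappa q}{2},\qquad q=\max\Big\{\frac12,\ \frac{b}{\sqrt{1/x+\kappa p}}\Big\}.\tag{3}$$

This derivative is strictly decreasing in $p$, nonnegative at $p=1/2$, and nondecreasing in $x$ and $\kappa$. The formula for $p(x)$ and its monotonicity follow. Since $\kappa p(x)$ is nondecreasing in $\kappa$, $q(x)$ is nonincreasing in $\kappa$.

Now let $x'>x$. If $p(x')=p(x)$, then (3) gives $q(x')\ge q(x)$. If $p(x')>p(x)$, then $p(x)<1$, and

$$H\kappa q(x')/4\ge p(x')-1/2>p(x)-1/2=H\kappa q(x)/4 .$$

*Part (b).* Apply the envelope theorem to $V(x)=\max_{p\in[0,1]}F(x,xp)$. Euler's identity $xR_x+LR_L=R$ gives

$$xV'(x)=xF_x+yF_y=y-\frac{y^2}{x}+xR_x+(L-1)R_L=F-\frac{Hq}{2}.\tag{4}$$

The last two equalities hold at every $(x,y)$. Also, $\partial V/\partial\kappa=yHq/2>0$. Because $q(x)$ is nonincreasing in $\kappa$, (1) shows that $V'(x)$ is strictly increasing in $\kappa$.

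*Part (c).* If $q(x)=1/2$, then $V(x)=y-y^2/x+HL/4>H/4$, since either $L>1$, or $\kappa=0$ and $p=1/2$. By (1), $V'(x)>0$ in this case. This proves the second claim. It also shows that $V(x)\le H/4$ implies $q(x)>1/2$, so (1) gives the first claim.

If $V'$ had two zeros, it would vanish between them. On that interval $V$ would be constant, so $q>1/2$ would be constant by (1), and $p$ would be constant by part (a). Then $1/x=b^2/q^2-\kappa p$ would be constant, a contradiction. ∎

**Proof of Proposition 1.**

*Step 1: The thresholds exist.* Let $\kappa=b^2$, and suppose $V'(H)\le0$. For $x\ge H$, concavity gives

$$V(H)\ge F(x,x)=H\Big(\sqrt{b^2x(1+b^2x)}-b^2x\Big)$$

whenever $x$ is large. The right side tends to $H/2$, so $V(H)\ge H/2$. First-period revenue is at most $H/4$, so $R>0$ and $q(H)<1$. Then (1) gives $V'(H)>0$, a contradiction. Hence $V'(H)>0$ at $\kappa=b^2$, and $\kappa_3<b^2$.

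By concavity and Lemma 2(c), $V'(H)\ge0$ implies both $V'(1)\ge0$ and $V(H)>H/4$. Likewise, $V'(1)\ge0$ implies $V(1)>H/4$. Thus $\kappa_1\le\kappa_2\le\kappa_3$ and $\kappa_M\le\kappa_3$.

*Step 2: The regimes.* If $\kappa<\kappa_1$, then $V(1)<H/4$. Hence $V'(1)<0$ and $V^*=V(1)<H/4$. This proves (a) and $\kappa_1\le\kappa_M$.

If $\kappa\ge\kappa_1$, the incumbent retains the deployer. It chooses $x^*=1$ when $V'(1)<0$, chooses $x^*=H$ when $V'(H)\ge0$, and otherwise chooses the unique zero of $V'$. That zero is continuous in $\kappa$ and strictly increasing by Lemma 2(b).

*Step 3: Nonempty regions.* At $\kappa=0$, we have $V(1)=1/4+Hb(1-b)$. This is below $H/4$ exactly when $H(2b-1)^2>1$. In that case $V(1)=H/4$ at $\kappa_1$, so $V'(1)<0$ there and $\kappa_2>\kappa_1$.

Whenever $\kappa_3>0$, we have $V'(1)>V'(H)=0$ at $\kappa_3$, so $\kappa_2<\kappa_3$. Openness is therefore restricted for some $\kappa$ exactly when $\kappa_3>0$. At $\kappa=0$, $q(H)=\sqrt G$ and $V(H)/H=1/4+\sqrt G-G$. By (1), $\kappa_3>0$ exactly when $G-\sqrt G/2>1/4$, that is, $G>(3+\sqrt5)/8$. ∎

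**Proof of Lemma 3.** Write $(x,y,p,q,L)$ for the unregulated outcome. The hypothesis implies $x<H$, so $R\ge H/4-x/4>0$ and $q<1$. Since $F(H,H/2)\le V(H)<H/4$, the Harvest offer loses the deployer. That is,

$$L_0:=1+\kappa H/2<G\le H.\tag{5}$$

If $x=1$, Lemma 2(a) gives $y=p\le1/2+H\kappa/4=L_0/2<H/2$, as required.

Now let $1<x<H$, and suppose $y\ge H/2$. Then $t:=H/x-1$ lies in $(0,1]$, because $x\ge y$. By (5),

$$L=1+\kappa y\le\frac{2y}{H}L_0<2yb^2\le2xb^2 .$$

Thus $s:=1/q=\sqrt{L/(b^2x)}$ lies in $(1,\sqrt2)$, and $R=xG(s-1)$. Since $V'(x)=0$, identity (1) becomes

$$p(1-p)+G(s-1)=\frac{1+t}{2s}.\tag{6}$$

Consider the same first-period fee at full openness. Put $\sigma=\sqrt{(1+\kappa Hp)/G}$, so that $G(s^2-\sigma^2)=t$. Then

$$p(1-p)+G(\sigma-1)=F(H,Hp)/H<1/4 .$$

Let $\sigma_+=\max\{\sigma,1\}$. Because $p(1-p)\le1/4$ as well,

$$p(1-p)+G(\sigma_+-1)\le\frac14,\qquad G(s-\sigma_+)=\frac{G(s^2-\sigma_+^2)}{s+\sigma_+}\le\frac{t}{s+1}.$$

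Adding these inequalities and using (6) gives

$$0\ \ge\ \frac{1+t}{2s}-\frac{t}{s+1}-\frac14=(1-t)\Big(\frac1{2s}-\frac14\Big)+t\Big(\frac1{s(s+1)}-\frac14\Big).$$

Both bracketed terms are positive because $s<\sqrt2$. This is a contradiction. ∎

**Proof of Proposition 2.** A floor that does not bind leaves the incumbent's choice available, so the outcome is unchanged. If the floor binds, the unregulated incumbent retains the deployer at some $x=x^*<\underline x$. Then $V'(x)\le0$, so $q>1/2$, and $V$ strictly decreases on $[x,H]$. The regulated incumbent retains the deployer at $\underline x$ if $V(\underline x)\ge H/4$ and harvests otherwise.

*Case 1: Retention.* By Lemma 2(a), $p$, $q$, and $L$ weakly rise, and $y=xp$ strictly rises. Period-2 effort $Hb\sqrt{xL}$ strictly rises. Both efficiencies, $x$ and $HL$, weakly rise. By (M), industry profit and consumer surplus strictly rise. Deployer profit $xp^2/2+HLq^2/2$ also strictly rises.

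*Case 2: Harvest.* Here $V(H)\le V(\underline x)<H/4\le V^*$. Lemma 3 and (5) give $y<H/2$ and $L\le L_0<H$.

First-period efficiency and effort therefore rise from $(x,y)$ to $(H,H/2)$. Second-period efficiency rises from $HL$ to $H^2$. Lemma 1(b) gives $H\tilde q^2\ge L_0$, so second-period effort rises as well:

$$HLq<HL_0\le H^2\tilde q^2\le H^2\tilde q .$$

Thus (M) applies in both periods.

It remains to compare deployer profit. Twice its change is

$$\Delta=\frac H4+H^2\tilde q^2-\frac{y^2}{x}-Hb^2x\ \ge\ \frac H4-\frac{y^2}{x}+H(L-b^2x).$$

We have $H(L-b^2x)-2R=H(\sqrt L-b\sqrt x)^2\ge0$. Also, $V^*\ge H/4$ gives $R\ge H/4-y+y^2/x$. Hence

$$\Delta\ge\frac{3H}{4}-2y+\frac{y^2}{x}\ge\frac{(H/2-y)(3H/2-y)}{H}>0 .\qquad ∎$$

**Proof of Proposition 3.** If $\kappa<\kappa_1$, no floor binds. If $\kappa\ge\kappa_M$, every floor preserves retention, and Case 1 above shows that welfare is nondecreasing in the floor. This proves (a).

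If $\kappa_1\le\kappa<\kappa_M$, then $V$ strictly decreases on $[x^*,H]$ from at least $H/4$ to below $H/4$. Floors up to $\hat x$ preserve retention, so Case 1 applies to any two of them. Higher floors induce Harvest. This proves (b).

For (c), $b=1$ implies $\kappa_M\ge\kappa_1>0$. At $\kappa_M$, we therefore have $V(H)=H/4$ and $V'(H)<0$, so $V(x)>H/4$ for $x$ slightly below $H$. It follows that $\kappa_1<\kappa_M$ and that $\hat x\to H$ as $\kappa\uparrow\kappa_M$.

In the limiting retention outcome, $p>1/2$, so first-period revenue is below $H/4$. Hence $R>0$ and $L>H$. First-period effort exceeds $H/2$. Second-period efficiency $HL$ and effort $H\sqrt{HL}$ both exceed $H^2$, which bounds their Harvest counterparts. By (M), limiting welfare strictly exceeds Harvest welfare. Continuity completes the proof. ∎

**Proof of Proposition 4.** All margins now lie in $[1/2,b]$. Every retaining strategy therefore has $(x,y)$ in

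$$S_\kappa=\{(x,y):1\le x\le H,\ \ 0\le y\le bx,\ \ 1+\kappa y\ge x\}$$

and earns at most $F(x,y)$.

*Part (a).* The set $S_{\kappa_0}$ is a triangle with vertex $P=(H,bH)$. At $P$, we have $L=H$, $q=b$, and $F(P)=Hb(1-b)(1+H)$.

By (4), the derivative of $F$ with respect to $x$ along the edge $y=bx$ is $b[(1-b)(1+H)-1/2]$ at $P$. On the edge $L=x$, we have $F=y-y^2/x+Hxb(1-b)$. Its derivative at $P$ is

$$\frac{1-2b}{\kappa_0}+b^2+Hb(1-b)=\frac{b\,[(1-b)(1+H^2)-1]}{H-1}.$$

Both derivatives are positive by (2). By concavity, $P$ is the unique maximizer of $F$ on $S_{\kappa_0}$. Moreover, $F(P)>Hb/2>H/4$.

For $\kappa<\kappa_0$, we have $S_\kappa\subset S_{\kappa_0}$, and retention at $x=H$ is infeasible. The mandate therefore induces Harvest at the menu's lowest margin $p_0<b$.

Without the mandate, the strategy $p=q=b$, $x=1/(1-\kappa b)$ is available. Its profit tends to $F(P)$ as $\kappa\uparrow\kappa_0$. Optimal strategies must therefore retain the deployer and converge to $P$. Their period-2 margins converge to $b$, because $b\sqrt{x/L}\le q\le b$. Unregulated welfare thus tends to $\omega(H,bH)+\omega(H^2,bH^2)$. This strictly exceeds mandated welfare, $\omega(H,p_0H)+\omega(H^2,bH^2)$.

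*Part (b).* At each feasible $x$, the maximizer of $F$ on $S_\kappa$ has margin

$$p=\min\big\{b,\ \max\{p(x),\ (1-1/x)/\kappa\}\big\}.$$

(For $\kappa=0$, only $x=1$ is feasible, and $p=1/2$.) Both resulting fees belong to $\mathcal W$, so this maximum is attained. The margin is nondecreasing in $x$. Hence $y$, $L$, and period-2 effort $H\max\{L/2,b\sqrt{xL}\}$ are nondecreasing in $x$. By (M), a mandate that preserves retention cannot lower welfare.

A loss can therefore occur only on the set $J$ of $\kappa$ at which the unregulated incumbent retains and the mandated incumbent harvests. Both $S_\kappa$ and $F$ grow with $\kappa$, so $J$ is empty or an interval with right endpoint $\kappa_M^v$. Harvest welfare does not depend on $\kappa$. By (M), it suffices to show that the optimal $x$ and $y$ are nondecreasing on $J$, where $x<H$.

Let $U$ be the optimal profit, and consider an optimum with $1<x<H$. It has $q>1/2$. Otherwise the retention constraint would be slack, and by (4) scaling up $(x,y)$ would raise profit. With $s=1/q$,

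$$\frac1x=b^2s^2-\kappa p,\qquad \frac{F-U}{x}=p(1-p)+G(s-1)-U(b^2s^2-\kappa p).$$

This is the transformation of Dinkelbach (1967). The last expression is concave and separable, and the optimum locally maximizes it subject to $p\le b$ and $s\ge1/b$. Hence

$$p=\min\{b,\ (1+\kappa U)/2\},\qquad q=\min\{b,\ 2U/H\}.\tag{7}$$

Equation (7) allows at most one optimum with $1<x<H$. The set of optima is convex, and $F$ is strictly concave in $y$, so the optimum is unique. It is continuous for $\kappa>0$, because $(1,b)$ satisfies the retention constraint strictly and so $S_\kappa$ varies continuously.

Since $U$ is nondecreasing in $\kappa$, (7) shows that $p$ and $x$ are nondecreasing across the points of $J$ with $x>1$. By continuity, $x$ cannot return to 1 after leaving it. Where $x=1$, effort is $y=\min\{b,p(1)\}$, which is nondecreasing by Lemma 2(a). Thus $x$ and $y$ are nondecreasing on $J$. ∎

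**Proof of Proposition 5.** Let $m=H\kappa$ and $e=\delta m/8$, and write $u^+=\max\{u,0\}$. By Lemma 1, the deployer maximizes

$$py-\frac{y^2}{2x}+\frac{\delta H}{2}\max\{b^2x,\ L/4\}.$$

This is the maximum of two concave quadratics. Their maximizers are the *myopic effort* $xp^+$ and the *high effort* $x(p+e)^+$. The second maximum value exceeds the first by

$$\frac x2\Big[\big((p+e)^+\big)^2-(p^+)^2\Big]+\frac{\delta H}{8}-\frac{\delta Hb^2x}{2},$$

which is nondecreasing in $p$. Evaluating it at $p=1$ shows that high effort can be induced at openness $x$ if and only if

$$1/x+\kappa(1+e/2)\ge4b^2.\tag{8}$$

Whenever high effort is chosen, $L\ge4b^2x$.

*Part (a).* Condition (8) fails for every $x\ge1$. The deployer thus acts myopically after every offer.

*Part (b).* The value $m_D=H\kappa_D$ solves $1+m+\delta m^2/16=4G$. The hypothesis on $G$ is equivalent to $m_D>8/(2-\delta)$. Take $\kappa$ slightly below $\kappa_D$, so that $m>8/(2-\delta)>4$. Condition (8) then reads $x\le x_0$, where $x_0<H$ and $x_0\to H$ as $\kappa\uparrow\kappa_D$.

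An offer that induces high effort earns $H/4+x(p+e)^+(1-p+m/4)$. For $-e<p\le1$, its derivative in $p$ is at least $x(m/4-e-1)>0$. The best such offer is therefore $(x,p)=(x_0,1)$, which earns $H/4+x_0(1+e)m/4$.

Period-2 revenue never exceeds $HL/4$. An offer that induces myopic effort thus earns at most $H/4+xp^+(1-p+m/4)\le H/4+Hm/4$. Once $x_0(1+e)>H$, the unregulated incumbent chooses $(x_0,1)$.

As $\kappa\uparrow\kappa_D$, the unregulated outcome has $y\to H(1+e)$ and $L\to4G+me/2$, with $m$ and $e$ evaluated at $\kappa_D$. Its limiting period-2 effort $HL/2$ exceeds $2HG$. Its limiting industry profit is

$$\frac{H(1-e^2)}2+\frac{3HL}{8}=\frac H2+\frac{3HG}{2}+He\Big(\frac{3m}{16}-\frac e2\Big)>\frac H2+\frac{3HG}{2}.$$

Under the mandate, effort is myopic, so $y\le H$ and $L\le1+m<4G$. First-period industry profit is at most $H/2$. In period 2, the deployer earns $HG/2$ at a margin of at least $1/2$, whichever model it uses. Its effort is therefore at most $2HG$, and period-2 industry profit is at most $3HG/2$. All the claimed comparisons are strict in the limit, so they hold near $\kappa_D$. ∎

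**Proof of Proposition 6.**

*Step 1: Bounds on the incumbent's profit.* Assume $\delta H\le4$ and $1/2\le\kappa\le1$, so that $a\le2$. By Lemma 1, the deployer maximizes

$$\Psi(y)=py-\frac{y^2}{2x}+\frac{\delta H}{2}\max\{\min(L,x),\ L/4,\ x/4\}.$$

The last term has slopes $0$, $a$, $0$, and $a/4$ in $y$ on the four ranges separated by $L=x/4$, $L=x$, and $L=4x$. If $L\ge4x$, then $y\ge3x$, and both one-sided derivatives of $\Psi$ are negative. A best response thus has $L<4x$.

If $L>x$, the first-order condition gives $y=xp$, and the incumbent earns $F(x,y)$.

If $L\le x$, the incumbent earns nothing in period 2, and $y\le(H-1)/\kappa$. For $y>0$, the left derivative of $\Psi$ must be nonnegative, so $p\ge y/x-a$. Profit is then at most $y(1+a-y/x)\le C$, with equality only at $(H,y_C)$.

*Step 2: The bounds are attained.* Any $(x,y)$ with $y\le x$ and $L\ge x$ is induced by $p=y/x$. Indeed, $y$ uniquely maximizes the first two terms of $\Psi$ and maximizes the last term over $L\le4x$. If instead $L<x$, then $F(x,y)<y-y^2/x\le C$. Hence $V(x)$ is attainable whenever $V(x)\ge C$.

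Now consider Leverage, and let $Y=y_C/H$ and $p=Y-a$. For $H/4\le L\le4H$,

$$\Psi(y)\le py-\frac{y^2}{2H}+\frac{\delta HL}{2}.$$

The right side is uniquely maximized at $y_C$, with value $HY^2/2+\delta H/2$. The payoff $\Psi(y_C)$ is at least this value, because $1+\kappa y_C\le H$.

The range $L<H/4$ is nonempty only if $H>4$. On it, $\Psi\le H(p^+)^2/2+\delta H^2/8$. It therefore suffices to show that $Y^2-(p^+)^2>\delta(H-4)/4$. There are three cases.

- If $Y=(1+a)/2$, the left side is at least $Y^2-p^2=a\ge\delta H/4$.
- If $Y=(1-1/H)/\kappa$ and $p\ge0$, it equals $a(2Y-a)\ge aY=\delta(H-1)/2$.
- If $Y=(1-1/H)/\kappa$ and $p<0$, it equals $Y^2>1-4/H\ge\delta(H-4)/4$.

Thus Leverage induces $y_C$ and earns $C$.

*Step 3: Part (a).* The unregulated incumbent compares $V^*$ with $C$, and the mandated incumbent compares $V(H)$ with $C$. If $C>V^*$, both choose Leverage. If $C\le V(H)$, both choose retention, and Case 1 in the proof of Proposition 2 rules out a loss. In the remaining case, the mandate replaces $W^*$ with $W_C$.

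*Step 4: Part (b).* We first show that $\kappa_3>1/2$ when $b=1$. At $\kappa=1/2$ and $x=H$, put $s^2=1/H+p/2<3/2$. Using $s-1\le(s^2-1)/2$,

$$\frac{V(H)}{H}\le p(1-p)+\frac{1-H(1-p/2)}{2}\le p(1-p)+\frac p4\le\frac{25}{64}<\frac12\sqrt{\frac23}<\frac{q}{2}.$$

Hence $V'(H)<0$. Together with Proposition 1, this gives $\kappa_3(H)\in(1/2,1)$. The function $\kappa_3(H)$ is continuous, because it is the zero of a continuous function that is strictly increasing in $\kappa$.

Consider the compact curve $\kappa=\kappa_3(H)$ for $H\in[1.04,\ 4/\delta]$. On it, $x^*=H$ and $V^*=Hq/2>H/4$. Thus $R>0$, $L>H$, and $V^*<H/2$. Consequently $y^*>(H-1)/\kappa\ge y_C$. Period-2 efficiency and effort both exceed $H^2$, which bounds their values under Leverage. By (M), $W^*>W_C$ on the whole curve.

At $H=1.04$, we have $C\le3y_C\le6(H-1)<H/4<V^*$. At $H=4/\delta$, we have $a\ge1$ and $3H/4\le(H-1)/\kappa$. Since $C$ is the maximum of $y(1+a-y/H)$ over $y\le(H-1)/\kappa$, it follows that $C\ge15H/16>V^*$.

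Now shift the curve to $\kappa=\kappa_3(H)-\varepsilon$. For small $\varepsilon>0$, continuity preserves $\kappa\in(1/2,1)$ and $W^*>W_C$ throughout. It also gives $C<V(H)$ at the left endpoint and $C>V^*$ at the right endpoint. On the shifted curve, $V(H)<V^*$.

By the intermediate value theorem, $C=(V(H)+V^*)/2$ at some interior $H$. At that point, $V(H)<C<V^*$ and $W^*>W_C$. These strict inequalities persist on an open neighborhood. ∎

**Proof of Proposition 7.** Lemma 1 holds with $1-\gamma+\gamma x$ in place of $x$. The resulting $F$ is still concave. Let $E_0=(1-\gamma)/(4\gamma-2)$, which is at least 4. For $E\ge E_0$, set

$$H=1+\frac{E-1}{\gamma},\qquad s=1+\frac1{4E},\qquad \kappa=\frac{Es^2-1}{H}.$$

At $(x,y)=(H,H)$, the entrant's spillover factor is $E$, $L=Es^2$, and $F=HE(s-1)=H/4$. Also, $F_y=-1+(Es^2-1)/(2s)>0$. Hence $V(H)=H/4$. Euler's identity gives, at this point,

$$F_x+F_y=\frac14-\frac1{2s}+(1-\gamma)\Big(1-\frac s2\Big)=\frac{2-s}{2}\Big(1-\gamma-\frac1{2s}\Big).$$

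This expression is zero at $E=E_0$ and negative for $E>E_0$.

At $E=E_0$, concavity gives $F(x,y)\le H/4+F_y(H,H)(y-x)$, so all maximizers lie on $y=x$. Along that line, $F$ is strictly concave near $x=H$, because $1+\kappa x$ and $1-\gamma+\gamma x$ are not proportional: their ratio is $2s$ at $x=0$ and $s^2$ at $x=H$. Thus $(H,H)$ is the unique maximizer.

Its first-period effort exceeds $H/2$. Its period-2 efficiency $HEs^2$ and effort $HEs$ both exceed $HE$, which bounds their Harvest counterparts. By (M), its welfare strictly exceeds Harvest welfare.

Raise $E$ slightly, so that $V^*>V(H)=H/4$. Then lower $\kappa$ slightly, so that $V^*>H/4>V(H)$. The unregulated optimum remains close to $(H,H)$, whereas the mandate induces Harvest. By continuity, the mandate strictly lowers welfare. ∎
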